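\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{restated}[1]{\par\medskip\noindent{\bf Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\rip}[3]{\mathrm{RIP}_{#1,#2,#3}}

\begin{document}

\title[One coordinate at a time]{One coordinate at a time:\\ a short proof that expanders are RIP-$p$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berinde, Gilbert, Indyk, Karloff and Strauss proved that the adjacency matrix of an unbalanced expander is a restricted isometry in the $\ell_p$ norm for $1\le p\le 1+1/\log n$. Their proof settles $p=1$ by counting collisions and then reaches $p>1$ through a much longer perturbation argument.

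We show that the second stage is unnecessary. A single telescoping sum gives the upper and the lower bound together, for every $p$, with an explicit constant and without two of the original hypotheses. The same method gives a short proof of their guarantee for linear programming decoding, with a better constant.
\end{abstract}

\maketitle

\section{Introduction}

In sparse signal recovery, a vector $x\in\R^n$ is known only through a short sketch $\Phi x\in\R^m$. For the sketch to be useful, the matrix $\Phi$ should nearly preserve the length of every \emph{$k$-sparse} vector, that is, every vector with at most $k$ non-zero coordinates. This requirement is the \emph{Restricted Isometry Property} (RIP), introduced for the Euclidean norm in~\cite{CT05}.

Berinde, Gilbert, Indyk, Karloff and Strauss~\cite{BGIKS} tied this geometric condition to a combinatorial one. Their main theorem \cite[Theorem~1]{BGIKS} concerns the adjacency matrix $\Phi$ of a $(k,\eps)$-unbalanced expander with left degree $d$, where $d<n$ and $1/\eps<n$. It says that $\Phi/d^{1/p}$ preserves the $\ell_p$ norm of $k$-sparse vectors up to a factor $1\pm O(\eps)$ whenever $1\le p\le 1+1/\log n$. (Definitions are in Section~\ref{s:ue}.) The purpose of this paper is to simplify the proof. The earlier arguments fall into two groups.

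{\bf The $\ell_1$ norm.} For $p=1$ the proof in~\cite{BGIKS} is already short. One sorts the coordinates by magnitude and says that an edge \emph{collides} if its right endpoint is also adjacent to an earlier coordinate. Expansion forces the colliding edges to carry at most an $\eps$ fraction of the total weight. Jafarpour, Xu, Hassibi and Calderbank~\cite{JXHC} write this step as a summation by parts. We use the same count, and prove it in full below.

{\bf Larger exponents.} Most of the proof in~\cite{BGIKS} is spent on $p>1$. The sketch is split into a colliding and a non-colliding part, and the $\ell_p$ norm of each part is estimated. Two inequalities for $|a+b|^p$ then feed into two lemmas, one for each side of the bound, and each lemma divides the rows into cases according to the relative size of the two parts. The hypotheses on $d$ and $1/\eps$ serve to absorb the factors $d^{p-1}$ and $\eps^{1-p}$ that arise on the way.

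Later work pursued other goals. Allen-Zhu, Gelashvili and Razenshteyn~\cite{AGR} treat fixed $p\in(1,2)$ by interpolating between the argument of~\cite{BGIKS} and an incoherence argument. They obtain a nearly optimal number of rows, which we do not attempt here. Guruswami, Manohar and Mosheiff~\cite{GMM} bound the distortion in terms of the right degree of the graph. Their bound is stronger when that degree is small and $k$ is large, but it scales as $\sqrt\eps$, so it does not contain the theorem above. Figure~\ref{f:table} compares the distortion bounds.

\begin{figure}[ht]
{\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Exponent & Distortion $\delta$ & Further hypotheses\\
\hline
\cite{BGIKS,JXHC} & $p=1$ & $2\eps$ & none\\
\cite{BGIKS} & $1\le p\le 1+1/\log n$ & $O(\eps)$ & $d<n$, $1/\eps<n$\\
\cite{GMM} & $1\le p<2$ & $O(\sqrt{\eps D^{p-1}})$ & right degree $\le D$, $\delta\le 1$\\
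\hline
This paper & $1\le p\le 1+1/\log n$ & $6\eps$ & none\\
 & $1\le p<\infty$ & $(p+1)k^{p-1}\eps$ & none\\
\hline
\end{tabular}}
\caption{RIP-$p$ bounds for $(k,\eps)$-unbalanced expanders.}
\label{f:table}
\end{figure}

\subsection{Our results}

Throughout, $n\ge2$ and $1\le k\le n$ are integers and logarithms are binary. We prove the main theorem of~\cite{BGIKS} in the following stronger form.

\begin{thm}\label{t:rip}
Let $\Phi$ be the $m\times n$ adjacency matrix of a $(k,\eps)$-unbalanced expander with left degree $d$. For every real $p\ge1$ and every $k$-sparse $x$,
\[
\Bigl|\,\|\Phi x\|_p^p-d\|x\|_p^p\,\Bigr|\le (p+1)k^{p-1}\eps\cdot d\|x\|_p^p .
\]
In particular, $\Phi/d^{1/p}$ satisfies $\rip{p}{k}{6\eps}$ for $1\le p\le 1+1/\log n$.
\end{thm}

The idea is to normalize $x$ in $\ell_1$, whatever the value of $p$, and to insert its coordinates into the sketch one at a time. The entries of the sketch then never leave $[-1,1]$, where $|t|^p$ is $p$-Lipschitz. A collision therefore costs an amount \emph{linear} in the coordinate being inserted, and the $\ell_1$ collision count pays for every exponent. There is no decomposition of the sketch, no comparison of large and small terms within a row, and no separate treatment of the two bounds. For $p=1$ the argument is the known one. The simplification is that the whole theorem now takes essentially no more work than that case.

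The paper~\cite{BGIKS} also proves a converse. We include it to complete the equivalence, and claim no novelty for it. The proof is the random sign argument of~\cite{BGIKS}, carried out row by row as in Indyk and Razenshteyn~\cite{IR}.

\begin{thm}[{\cite[Theorem~2]{BGIKS}}]\label{t:converse}
Let $\Phi$ be a $0$--$1$ matrix with $d$ ones in every column. Suppose there is $\lambda>0$ with $\|x\|_1\le\lambda\|\Phi x\|_1\le(1+\delta)\|x\|_1$ for all $k$-sparse $x$. Then the graph of $\Phi$ is a $(k,\eps)$-unbalanced expander with $\eps=\delta/\bigl((1+\delta)(2-\sqrt2)\bigr)$.
\end{thm}

In Section~\ref{s:lp} we apply the insertion argument to \emph{LP decoding}, which returns a vector $x_*$ of least $\ell_1$ norm among those with $\Phi x_*=\Phi x$. We write $x_S$ for the vector that agrees with $x$ on $S$ and vanishes elsewhere.

\begin{thm}\label{t:lp}
Let $\Phi$ be the adjacency matrix of a $(2k,\eps)$-unbalanced expander with left degree $d$ and $\eps<1/4$. If $\|x_*\|_1\le\|x\|_1$ and $S$ is any set of $k$ coordinates, then
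\[
\|x-x_*\|_1\le\frac{2}{1-4\eps}\Bigl(\|x-x_S\|_1+\frac1d\|\Phi x-\Phi x_*\|_1\Bigr).
\]
\end{thm}

Taking $\Phi x_*=\Phi x$ and letting $S$ index the $k$ largest coordinates of $x$ gives \cite[Theorem~3]{BGIKS}. The constant there is the larger number $2(1-2\eps)/(1-6\eps)$, which requires $\eps<1/6$, as does the textbook treatment \cite[Chapter~13]{FR}. For exactly sparse signals the value $1/4$ is already implicit, up to rounding, in the analysis of LP decoding of expander codes by Feldman et al.~\cite{FMSSW}, combined with the transfer to compressed sensing in~\cite{DSV}. The sublinear-time algorithms of~\cite{BGIKS} are a separate topic and are not treated here.

\section{Expanders and RIP matrices}\label{s:ue}

\subsection{Expanders and collisions}

Write $[t]=\{1,\dots,t\}$. We consider simple bipartite graphs with left side $[n]$ and right side $[m]$, in which every left vertex has degree $d\ge 1$. The set of neighbors of $X\subseteq[n]$ is $N(X)$. The adjacency matrix has $\Phi_{ji}=1$ if $j\in N(i)$, and $\Phi_{ji}=0$ otherwise.

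\begin{defn}
Such a graph is a \emph{$(k,\eps)$-unbalanced expander} if $|N(X)|\ge(1-\eps)d|X|$ whenever $|X|\le k$.
\end{defn}

\begin{defn}
A matrix $M$ satisfies $\rip{p}{k}{\delta}$ if $(1-\delta)\|x\|_p\le\|Mx\|_p\le(1+\delta)\|x\|_p$ for all $k$-sparse $x$.\footnote{This is the convention in the introduction of~\cite{BGIKS}, and the one that matches the scaling $d^{-1/p}$. Section~2 of that paper puts the lower constant at $1$. For $\delta<1$, dividing $M$ by $1-\delta$ gives that form, with $2\delta/(1-\delta)$ in place of $\delta$.}
\end{defn}

Let $c_i=|N(i)\cap N([i-1])|$ be the number of \emph{collisions} of the vertex $i$. This vertex contributes $d-c_i$ new neighbors. So in a $(k,\eps)$-unbalanced expander, however the left vertices are numbered,
\begin{equation}\label{e:prefix}
c_1+\dots+c_t=dt-|N([t])|\le\eps dt\qquad(t\le k).
\end{equation}
As in~\cite{BGIKS,JXHC}, such a bound on prefix sums yields a bound on weighted sums.

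\begin{lemma}[Summation by parts]\label{l:abel}
If $a_1\ge\dots\ge a_r\ge0$ and $W_t:=w_1+\dots+w_t\le\gamma t$ for all $t\le r$, then $\sum_i w_ia_i\le\gamma\sum_i a_i$.
\end{lemma}

\begin{proof}
With $a_{r+1}=0$, we have $\sum_i(\gamma-w_i)a_i=\sum_t(\gamma t-W_t)(a_t-a_{t+1})\ge0$.
\end{proof}

\subsection{RIP matrices from expanders}

\begin{restated}{t:rip}
Let $\Phi$ be the $m\times n$ adjacency matrix of a $(k,\eps)$-unbalanced expander with left degree $d$. For every real $p\ge1$ and every $k$-sparse $x$,
\begin{equation}\label{e:main}
\Bigl|\,\|\Phi x\|_p^p-d\|x\|_p^p\,\Bigr|\le (p+1)k^{p-1}\eps\cdot d\|x\|_p^p .
\end{equation}
In particular, $\Phi/d^{1/p}$ satisfies $\rip{p}{k}{6\eps}$ for $1\le p\le 1+1/\log n$.
\end{restated}

\begin{proof}
We may assume that $\|x\|_1=1$ and $|x_1|\ge\dots\ge|x_n|$. Start from $u=0\in\R^m$ and, for $i=1,\dots,k$, add $x_i$ to the $d$ entries $u_j$ with $j\in N(i)$. At the end $u=\Phi x$. All entries stay in $[-1,1]$, where $t\mapsto|t|^p$ is $p$-Lipschitz.

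Of the $d$ additions in step $i$, exactly $d-c_i$ are made to untouched entries, and each of these increases $\|u\|_p^p$ by $|x_i|^p$. Each of the other $c_i$ changes $\|u\|_p^p$ by at most $p|x_i|$ in absolute value. Since $|x_i|^p\le|x_i|$, this change is within $(p+1)|x_i|$ of $|x_i|^p$. Summing over all additions, and then using \eqref{e:prefix} and Lemma~\ref{l:abel}, we get
\[
\Bigl|\,\|\Phi x\|_p^p-d\|x\|_p^p\,\Bigr|\le(p+1)\sum_{i\le k}c_i|x_i|\le(p+1)\eps d .
\]
This gives \eqref{e:main}, because $1=\|x\|_1^p\le k^{p-1}\|x\|_p^p$ by H\"older's inequality.

If $p\le1+1/\log n$, then $p+1\le3$ and $k^{p-1}\le2$. Hence $\rho=\|\Phi x\|_p/(d^{1/p}\|x\|_p)$ satisfies $|\rho-1|\le|\rho^p-1|\le6\eps$.
\end{proof}

If $\log$ is read as the natural logarithm, the last step gives $10\eps$ in place of $6\eps$. For $k\ge2$ it applies equally to the wider range $p\le1+1/\log k$.

The factor $k^{p-1}$ in \eqref{e:main} is necessary. Suppose that $\eps d$ is an integer, and give the left vertices $\eps d$ common neighbors and $(1-\eps)d$ private neighbors each. This graph is a $(k,\eps)$-unbalanced expander, and the indicator vector $x$ of a set of size $k$ has
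\[
\|\Phi x\|_p^p-d\|x\|_p^p=\eps dk^p+(1-\eps)dk-dk=(k^{p-1}-1)\,\eps\cdot d\|x\|_p^p .
\]
So \eqref{e:main} is tight within a factor $2(p+1)$ as soon as $k^{p-1}\ge2$.

\subsection{Expanders from RIP matrices}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Applying the hypothesis to a basis vector gives $\lambda d\le1+\delta$. Fix $X$ with $|X|\le k$. Let $z$ have independent uniform $\pm1$ entries on $X$ and zeros elsewhere. If $j\in N(X)$ has $a_j$ neighbors in $X$, then $\mathbb E(\Phi z)_j^2=a_j$, and so
\[
\mathbb E|(\Phi z)_j|\le\sqrt{a_j}\le a_j-(2-\sqrt2)(a_j-1).
\]
The second inequality is an equality for $a_j\in\{1,2\}$, and follows for $a_j>2$ from the concavity of the square root. Summing over $j\in N(X)$ gives
\[
\frac{d|X|}{1+\delta}\le\frac{|X|}{\lambda}\le\mathbb E\|\Phi z\|_1\le d|X|-(2-\sqrt2)\bigl(d|X|-|N(X)|\bigr),
\]
which rearranges to $d|X|-|N(X)|\le\eps d|X|$.
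\end{proof}

\section{Decoding by linear programming}\label{s:lp}

In this section $\Phi$ is the adjacency matrix of a $(2k,\eps)$-unbalanced expander with left degree $d$.

\subsection{An uncertainty principle}

Following~\cite{BGIKS}, we show that a vector with a small sketch has little mass on any $k$ coordinates, by looking only at the rows adjacent to its $k$ largest ones. The edge count \eqref{e:block} is also from that paper. There, the largest coordinates are handled by RIP-$1$ and the others are bounded block by block. One application of Lemma~\ref{l:abel} replaces both steps. It also avoids charging the largest coordinates twice, which is why the constant improves.

\begin{lemma}\label{l:spread}
For every $y\in\R^n$ and every set $S$ of $k$ coordinates,
\[
\|y_S\|_1\le2\eps\|y\|_1+\frac1d\|\Phi y\|_1 .
\]
\end{lemma}

\begin{proof}
We may assume that $|y_1|\ge\dots\ge|y_n|$ and $S=[k]$. Put $w_i=2c_i$ for $i\le k$, and $w_i=|N(i)\cap N(S)|$ for $i>k$. Insert $y_1,\dots,y_n$ into the sketch as before, and track the $\ell_1$ norm of the entries in $N(S)$. A step $i\le k$ adds at least $(d-2c_i)|y_i|$ to it, and a step $i>k$ removes at most $w_i|y_i|$. Therefore
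\[
\|\Phi y\|_1\ge d\|y_S\|_1-\sum_{i\le n}w_i|y_i| .
\]
By Lemma~\ref{l:abel}, it remains to show that $W_t=w_1+\dots+w_t\le2\eps dt$ for all $t\le n$.

For $t\le2k$ this follows from \eqref{e:prefix}, with $2k$ in place of $k$, because $w_i\le2c_i$ for every $i$. For $t>2k$, the set $T=\{t-k+1,\dots,t\}$ is disjoint from $S$, and
\begin{equation}\label{e:block}
2(1-\eps)dk\le|N(S\cup T)|\le dk+\sum_{i\in T}(d-w_i).
\end{equation}
Thus $W_t\le W_{t-k}+2\eps dk$, and induction on $t$ finishes the proof.
\end{proof}

\subsection{The recovery guarantee}

The last step is the standard one, as in~\cite{BGIKS}.

\begin{proof}[Proof of Theorem~\ref{t:lp}]
Let $y=x_*-x$. The triangle inequality on $S$ and on its complement gives
\[
\|x_S\|_1+\|x_{S^c}\|_1\ge\|x+y\|_1\ge\|x_S\|_1-\|y_S\|_1+\|y_{S^c}\|_1-\|x_{S^c}\|_1 .
\]
Rearranging and applying Lemma~\ref{l:spread}, we obtain
\[
\|y\|_1\le2\|x_{S^c}\|_1+2\|y_S\|_1\le2\|x_{S^c}\|_1+4\eps\|y\|_1+\frac2d\|\Phi y\|_1 .
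\]
Since $4\eps<1$, the theorem follows.
\end{proof}

\section{Conclusion}

The passage from expansion to RIP-$p$ needs one combinatorial fact, the collision count \eqref{e:prefix}, and one analytic fact, that $|t|^p$ is Lipschitz on $[-1,1]$. The insertion argument does not depend on the particular function. For any $L$-Lipschitz $f\colon\R\to\R$ with $f(0)=0$, a collision costs $|f(a+x_i)-f(a)-f(x_i)|\le2L|x_i|$, where $a$ is the current entry. The same sum then shows that, for a $(k,\eps)$-unbalanced expander and every $k$-sparse $x$,
\[
\Bigl|\sum_{j\le m}f\bigl((\Phi x)_j\bigr)-d\sum_{i\le n}f(x_i)\Bigr|\le2L\eps d\|x\|_1 .
\]
The restriction to $p\approx1$ comes only from the final comparison of $\|x\|_1$ with $\|x\|_p$, and the example in Section~\ref{s:ue} shows that this loss cannot be avoided.

\end{document}
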